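\documentclass[11pt]{article}
\usepackage[a4paper,vmargin=3cm,hmargin=3.2cm,nohead]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\renewcommand{\vec}[1]{\bm{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mech}{\mathcal{M}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Multiple Facilities and Tight Bounds for Output-Augmented Facility Location Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study deterministic strategyproof facility location under the egalitarian objective with output augmentation: the agents live in $\R^d$, and facilities may use one extra dimension. For exactly strategyproof mechanisms, this freedom was previously known only to improve constant factors.

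Our main result is that it overcomes the classical impossibility for multiple facilities. Fotakis and Tzamos proved that no deterministic, anonymous, strategyproof mechanism for $k\ge3$ facilities on the line has a bounded approximation ratio. When the facilities may lie in the plane, we give such a mechanism for every $k$, with a ratio independent of the number of agents. The ratio is at most $4+2\sqrt2$ for $k=3$ and $k^{O(k)}$ in general. The same technique gives an $O(\sqrt d)$-approximation for two facilities and agents in $\R^d$.

We then determine what augmentation achieves for a single facility. As the number of agents grows, the optimal deterministic ratio tends to exactly $\min\{\sqrt{d+1},2\}$, in every dimension $d$. For agents on the unit circle and a facility in the plane, the optimal deterministic ratio is $\sqrt2$.
\end{abstract}

\section{Introduction}

In strategic facility location, $n\ge2$ agents report their private locations, a mechanism opens $k$ facilities, and each agent pays the distance to the nearest one. The mechanism should be \emph{strategyproof}, so that lying never helps an agent. It should also approximately minimize the \emph{egalitarian} objective, which is the largest distance paid by anyone. Procaccia and Tennenholtz~\cite{PT} used this problem to launch approximate mechanism design without money. They showed that on the line the best deterministic ratio is $2$, both for one facility and for two.

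Beyond two facilities the theory breaks down. Fotakis and Tzamos~\cite{FT} proved that for every $k\ge3$, no deterministic, anonymous, strategyproof mechanism on the line has a bounded approximation ratio, even for $k+1$ agents.\footnote{Their theorem is stated for the sum of the costs. It transfers to the maximum cost because the two objectives differ by a factor of at most $n$.} Mechanisms that avoid this barrier use randomization~\cite{FTconcave}, force agents to use particular facilities~\cite{FTimposing}, or restrict the instances~\cite{FP}.

Gomes, Klumper, Sch\"afer and Schl\"oter~\cite{GKSS} recently studied another relaxation, called \emph{output augmentation}. The reports lie in an input space $\mathcal I$, while the facility may be placed in a larger output space $\mathcal O$. For one facility with $\mathcal I=\R^d$ and $\mathcal O=\R^{d+1}$, they gave a deterministic $\sqrt{d+1}$-approximation and proved it optimal for $d=1$. Their guiding question was whether augmentation can get around classical lower bounds. We show that it gets around the impossibility for multiple facilities, and we find its exact limit for one facility.

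\paragraph{Our Contributions.}
All of our mechanisms are deterministic and exactly strategyproof. The results fall into two groups.

\medskip\noindent
\emph{(1) Multiple facilities.}\quad
For $\mathcal I=\R$, $\mathcal O=\R^2$ and every $k\ge2$, we design the anonymous \emph{Sweep Mechanism}, whose ratio is at most $2k^{3(k-2)/2}$ for any number of agents (Theorem~\ref{thm:line}). For three facilities the ratio is at most $4+2\sqrt2<6.83$. For each fixed $k\ge3$, one extra dimension therefore turns an unbounded ratio into a constant.

For $\mathcal I=\R^d$ and $\mathcal O=\R^{d+1}$, we give a two-facility mechanism with ratio at most $(4+2\sqrt2)\sqrt d$ (Theorem~\ref{thm:two}). We are not aware of an earlier deterministic strategyproof two-facility mechanism with a bounded ratio for agents in the plane. When $n=k+1$, we obtain the ratio $\sqrt2$ for all $k$ and $d$ (Theorem~\ref{thm:few}).

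\medskip\noindent
\emph{(2) A single facility.}\quad
For $\mathcal I=\R^d$, we prove a lower bound that tends to $\min\{\sqrt{d+1},2\}$ as $n\to\infty$ (Theorem~\ref{thm:lower}). It assumes no anonymity, continuity or invariance, and it allows any number of extra dimensions. The only lower bound previously stated for this setting was $\sqrt2$. Our bound is tight in every dimension: the $\sqrt3$-approximations of~\cite{GKSS,NPS} are optimal for $d=2$, and from $d=3$ onwards a dictatorship is optimal.

For $\mathcal I=S^1$ and $\mathcal O=\R^2$, Gomes et al.\ gave a randomized $3/2$-approximation that is group-strategyproof in expectation. They asked whether any deterministic, anonymous and unanimous mechanism makes real use of the augmentation. We give a strategyproof one with ratio $\sqrt2$, which is optimal among deterministic mechanisms (Theorem~\ref{thm:circle}).

\paragraph{Techniques.}
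A facility at height $h$ above $y$ has squared distance $\|z-y\|^2+h^2$ from an agent at $z$. The term $h^2$ acts as a price charged equally to all users of that facility. Our multi-facility mechanisms compute these prices by sweeping over the reports in opposite directions. Each report blocks an interval ahead of it, and an agent is charged only for what is blocked behind it, which makes truthful reporting optimal. The difficulty is to open only $k$ facilities. We tie the length of each blocked interval to the cost of the reporting agent's alternative facility. Any two agents who select the same option are then forced to block each other, and so they share a facility.

For the lower bound, we use that the single-facility mechanisms with a given ratio form a convex set when described by squared distances. This allows us to symmetrize them. Strategyproofness then implies the differential equations of John~\cite{John} from integral geometry. A mean value identity, in the spirit of \'Asgeirsson~\cite{Asg}, reduces the mechanism to its behavior on collinear profiles.

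\paragraph{Related Work.}
The survey~\cite{survey} covers the wider literature.

\emph{Augmented Spaces.}
The closest work on multiple facilities is by Fullerton, Hu and Plaxton~\cite{FHP}. They lift two facilities off the line and compare the heights to burnt money. Their mechanisms approximate the sum of the costs within a constant, but an agent may gain a constant factor by lying. Nguyen, Perotin and Simon~\cite{NPS} found the single-facility $\sqrt2$-approximation on the line independently of~\cite{GKSS}, and obtained the ratio $2\sqrt{1-1/n}$ in every dimension. They write the squared cost of the line mechanism as the average of the squared distances to the two extreme reports. Our sweeps build on this mechanism and on its coordinate-wise extension in~\cite{GKSS}.

\emph{Multiple Facilities.}
For $k=2$, the Sweep Mechanism reduces to the rule of~\cite{PT} that selects the two extreme reports. Our two-facility mechanism in $\R^d$ gives one facility to a dictator, as the line mechanism of Lu et al.~\cite{Lu} does. Without augmentation, no deterministic strategyproof two-facility mechanism has a bounded ratio on a star~\cite{FT}. With randomization, the Equal Cost mechanism~\cite{FTconcave} achieves the ratio $2$ on the line for every $k$.

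\emph{Randomized Mechanisms in Higher Dimensions.}
For one facility and $\mathcal I=\mathcal O=\R^d$, the randomized lower bound of~\cite{GKSS} has been improved to bounds that tend to $2$ as $d\to\infty$~\cite{BT,HI,NPS}. Those proofs repeatedly split groups of agents along new dimensions. Our lower bound concerns a different class of mechanisms and is exact in each fixed dimension.

\section{Preliminaries}

Except in Section~\ref{sec:circle}, the input space is $\mathcal I=\R^d$, identified with $\R^d\times\{0\}$, and the output space is $\mathcal O=\R^{d+1}$. A \emph{$k$-facility mechanism} $\mech$ maps each profile $\vec x\in\mathcal I^n$ to a nonempty set of at most $k$ points of $\mathcal O$. We write $\cost(z,F)=\min_{f\in F}\|z-f\|$, where the norm is Euclidean.

We call $\mech$ \emph{strategyproof} if $\cost(x_i,\mech(\vec x))\le\cost(x_i,\mech(x_i',\vec x_{-i}))$ for all $\vec x$, $i$ and $x_i'$. It is \emph{anonymous} if the order of the reports does not matter, and \emph{unanimous} if it opens a facility at $z$ when everyone reports $z$. Let $\opt(\vec x)$ be the minimum of $\max_i\cost(x_i,F)$ over all sets $F\subseteq\mathcal O$ of at most $k$ points. Then $\mech$ is \emph{$\alpha$-approximate} if $\max_i\cost(x_i,\mech(\vec x))\le\alpha\,\opt(\vec x)$ for all $\vec x$.

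We identify a facility $(y,h)\in\R^d\times[0,\infty)$ with its squared distance function
\[
q(z)=\|z-y\|^2+h^2,\qquad z\in\R^d.
\]
A facility in $\R^{d'}$ with $d'>d$ also induces a function of this form, so further dimensions add nothing. A convex combination of facilities is again a facility: for weights $\lambda_j\ge0$ with sum $1$ and $\bar y=\sum_j\lambda_jy_j$,
\begin{equation}\label{eq:mix}
\sum_j\lambda_j\bigl(\|z-y_j\|^2+h_j^2\bigr)
=\|z-\bar y\|^2+\sum_j\lambda_j\bigl(\|y_j-\bar y\|^2+h_j^2\bigr).
\end{equation}

\section{Multiple Facilities}

\subsection{Line Case}

We start with $\mathcal I=\R$ and $\mathcal O=\R^2$.

\begin{theorem}\label{thm:line}
For all $k,n\ge2$, there is a deterministic, anonymous, strategyproof $k$-facility mechanism with approximation ratio at most $2k^{3(k-2)/2}$. For $k=3$, its ratio is at most $4+2\sqrt2$.
\end{theorem}

We will first prescribe the squared cost of every agent and then find facilities that realize these costs. The following lemma, which holds in any dimension, says which prescriptions are strategyproof.

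\begin{lemma}\label{lem:certificate}
Let $V(X,z)$ be defined for finite sets $X\subset\mathcal I$ and points $z\in\mathcal I$. Assume that
\begin{enumerate}
\item[(V1)] $V(X,z)\le V(X',z)$ whenever $X\subseteq X'$, and
\item[(V2)] $V(X\cup\{z\},z)=V(X,z)$.
\end{enumerate}
Suppose that, whenever the set of reports is $X$, every facility $q$ opened by $\mech$ satisfies $q(z)\ge V(X,z)$ for all $z$, and every $x\in X$ has an open facility with $q(x)=V(X,x)$. Then $\mech$ is strategyproof.
\end{lemma}

\begin{proof}
Consider an agent at $z$, and let $Y$ be the set of the other agents' reports. The truthful squared cost is $V(Y\cup\{z\},z)=V(Y,z)$. After reporting $z'$, the squared cost is at least $V(Y\cup\{z'\},z)\ge V(Y,z)$.
\end{proof}

A \emph{blocked set} $B\subset\R$ is a finite union of intervals $[t,t+\rho]$ with $\rho\in[0,\infty]$, where $\rho=\infty$ gives a half-line. Writing $|\cdot|$ for length, define
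\[
\Phi(B,z)=\sum_{J}\bigl|J\cap(-\infty,z]\bigr|^2,
\]
where $J$ ranges over the connected components of $B$. For $x\in B$, let $\ell$ be the left endpoint of the component containing $x$, and define the facility
\[
P_{B,x}(z)=(z-\ell)^2+\Phi(B,\ell).
\]
It depends on $x$ only through this component.

\begin{lemma}\label{lem:phi}
The function $\Phi(B,z)$ is nondecreasing in $z$ and has the following properties.
\begin{enumerate}
\item[(a)] If $B\cap(-\infty,z)\subseteq B'$, then $\Phi(B,z)\le\Phi(B',z)$.
\item[(b)] $\Phi(B,z)\le|B\cap(-\infty,z]|^2$.
\item[(c)] If $[t,t+\rho]\subseteq B$ and $t\le z$, then $\Phi(B,z)\ge\min\{z-t,\rho\}^2$.
\item[(d)] For $x\in B$, we have $P_{B,x}(z)\ge\Phi(B,z)$ for all $z$, with equality at $z=x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Monotonicity in $z$ and (c) follow from the definition. The other parts use that a sum of squares of nonnegative numbers is at most the square of their sum. This gives (b) directly. It gives (a) because the intervals $J\cap(-\infty,z)$ are disjoint and each lies within one component of $B'$. For (d), the case $z\le\ell$ follows from monotonicity. If $z\ge\ell$, then $\Phi(B,z)-\Phi(B,\ell)$ is a sum of squared lengths of disjoint subintervals of $[\ell,z]$, so it is at most $(z-\ell)^2$. For $z=x$, the only such subinterval is $[\ell,x]$.
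\end{proof}

\subsubsection{The Sweep Mechanism}

Fix $k\ge2$ and a finite set $X\subset\R$. We perform $k$ sweeps from left to right, numbered $j=0,\dots,k-1$. In sweep $j$, each $x\in X$ blocks an interval of length $\rho_j(X,x)$, which we call its \emph{reach}. Set $\rho_0(X,x)=\infty$, and define recursively
\begin{align*}
B_j(X)&=\bigcup_{x\in X}\,[x,\,x+\rho_j(X,x)], \qquad L_j(X,z)=\Phi(B_j(X),z),\\
\rho_j(X,x)&=\sqrt{(k-j)\,L_{j-1}(X,x)}\qquad(1\le j\le k-1).
\end{align*}
The sweeps from right to left are the mirror images, $R_j(X,z)=L_j(-X,-z)$. Informally, $L_j(X,z)$ is what an agent at $z$ pays for the reports on its left if it leaves $j$ facilities to them.

\begin{lemma}\label{lem:sweeps}
The following statements hold, and so do their mirror images for $R_j$.
\begin{enumerate}
\item[(a)] If $X\cap(-\infty,z)\subseteq X'$, then $L_j(X,z)\le L_j(X',z)$.
\item[(b)] $L_j(X,z)\le L_{j-1}(X,z)$ for $1\le j\le k-1$.
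\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a) by induction on $j$. Only reports $x<z$ contribute to $B_j(X)\cap(-\infty,z)$. Each such report belongs to $X'$ and satisfies $\rho_j(X,x)\le\rho_j(X',x)$. This inequality is trivial for $j=0$, and otherwise it is the induction hypothesis at the point $x$. Now apply Lemma~\ref{lem:phi}(a).

For (b), start from $\rho_1\le\rho_0$. If $\rho_j\le\rho_{j-1}$ on $X$, then $B_j(X)\subseteq B_{j-1}(X)$ and hence $L_j\le L_{j-1}$. For $j\le k-2$, this in turn gives $\rho_{j+1}\le\rho_j$.
\end{proof}

An agent may leave $j$ facilities to its left and $m=k-1-j$ to its right. We call $j$ a \emph{label} and set
\[
f_j(X,z)=\frac{m\,L_j(X,z)+j\,R_m(X,z)}{k-1},\qquad
V(X,z)=\min_{0\le j\le k-1}f_j(X,z).
\]

\begin{definition}[Sweep Mechanism]
Let $X$ be the set of reports. Give each $x\in X$ the smallest label $j$ that minimizes $f_j(X,x)$. With $m=k-1-j$, let
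\[
q_x(z)=\frac{m\,P_{B_j(X),\,x}(z)+j\,P_{B_m(-X),\,-x}(-z)}{k-1}.
\]
The mechanism opens the set of facilities $\{q_x:x\in X\}$.
\end{definition}

Each $q_x$ is a facility by~\eqref{eq:mix}. For example, for $k=3$ and $X=\{0,1,10,20\}$, the labels are $0,0,1,2$, and the mechanism opens $(0,0)$, $(10,1)$ and $(20,0)$.

The definition appears to open one facility per report. The next lemma, which is the heart of the proof, shows that most of them coincide.

\begin{lemma}\label{lem:count}
If $w,w'\in X$ have the same label, then $q_w=q_{w'}$. In particular, the Sweep Mechanism opens at most $k$ facilities.
\end{lemma}

\begin{proof}
Let $w<w'$ have label $j$, and let $m=k-1-j$. If $j=0$, the facility depends only on a component of $B_0(X)$, and this set is connected. The case $m=0$ is symmetric. So assume $j,m\ge1$. We omit the argument $X$ from $f$, $L$ and $R$. Write
\[
g=w'-w,\qquad a=\rho_j(X,w),\qquad b=\rho_m(-X,-w').
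\]
Since $k-j=m+1$ and $k-m=j+1$, we have $a^2=(m+1)L_{j-1}(w)$ and $b^2=(j+1)R_{m-1}(w')$.

Ties are broken towards smaller labels, so $f_j(w)<f_{j-1}(w)$. That is,
\[
m\,L_j(w)+j\,R_m(w)<(m+1)L_{j-1}(w)+(j-1)R_{m+1}(w).
\]
As $L_j\ge0$ and $R_{m+1}\le R_m$, this gives $R_m(w)<a^2$. Likewise, $f_j(w')\le f_{j+1}(w')$ reads
\[
m\,L_j(w')+j\,R_m(w')\le(m-1)L_{j+1}(w')+(j+1)R_{m-1}(w'),
\]
which gives $L_j(w')\le b^2$. On the other hand, Lemma~\ref{lem:phi}(c) yields $R_m(w)\ge\min\{g,b\}^2$ and $L_j(w')\ge\min\{g,a\}^2$. Therefore
\begin{equation}\label{eq:overlap}
\min\{g,b\}<a\qquad\text{and}\qquad\min\{g,a\}\le b.
\end{equation}
If $g>b$, the first inequality gives $a>b$, and then the second one fails. Hence $g\le b$, and the first inequality gives $g<a$.

It follows that $[w,w']\subseteq B_j(X)$ and $[-w',-w]\subseteq B_m(-X)$. The two reports share a component in both sweeps, so $q_w=q_{w'}$.
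\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
The Sweep Mechanism depends only on the set $X$, so it is anonymous. By Lemma~\ref{lem:count}, it opens at most $k$ facilities.

\textbf{Strategyproofness.}
By Lemma~\ref{lem:sweeps}(a), every $L_j$ and $R_j$ satisfies (V1) and (V2), and hence so does $V$. If $x$ has label $j$, then Lemma~\ref{lem:phi}(d) gives $q_x(z)\ge f_j(X,z)\ge V(X,z)$ for all $z$, with equality throughout at $z=x$. Thus Lemma~\ref{lem:certificate} applies.

\textbf{Approximation Ratio.}
Let $s=2\,\opt(\vec x)$. The set $X$ can be covered by $k$ intervals of length $s$. It therefore splits into consecutive groups $C_0<C_1<\dots<C_t$ of diameter at most $s$, with $t\le k-1$. Define an increasing sequence by
\[
c_0=1,\qquad c_j=j+1+j\sqrt{k-j}\;c_{j-1}\quad(1\le j\le k-2).
\]
We claim that $L_j(X,x)\le(c_js)^2$ whenever $x\in C_l$ and $l\le j\le k-2$. For $j=0$, this holds because $L_0(X,x)=(x-\min X)^2$. Let $j\ge1$. By induction, every report in $C_0,\dots,C_{l-1}$ has reach at most $\sqrt{k-j}\,c_{j-1}s$ in sweep $j$. Each of these groups thus blocks a length of at most $s+\sqrt{k-j}\,c_{j-1}s$. To the left of $x$, the group $C_l$ blocks a length of at most $s$, and later groups block nothing. The total is at most $c_js$, so the claim follows from Lemma~\ref{lem:phi}(b).

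Now let $x\in C_j$ and $m=k-1-j$. At most $m$ groups lie to the right of $C_j$. In $f_j$, the term $L_j$ has positive weight only if $j\le k-2$, and $R_m$ only if $m\le k-2$. The claim and its mirror image give
\[
q_x(x)=V(X,x)\le f_j(X,x)\le(c_{k-2}s)^2.
\]
The ratio is therefore at most $2c_{k-2}$, which equals $2$ for $k=2$ and $4+2\sqrt2$ for $k=3$. For $k\ge3$ and $1\le j\le k-2$, we have $j+1\le k-1\le k^{3/2}/2$ and $j\sqrt{k-j}=\sqrt j\sqrt{j(k-j)}\le k^{3/2}/2$. Hence $c_j\le k^{3/2}c_{j-1}$, and $c_{k-2}\le k^{3(k-2)/2}$.
\end{proof}

\begin{remark}
After sorting, the mechanism needs $O(nk)$ arithmetic operations and square roots. For the sum of the costs its ratio is at most $2nc_{k-2}$, so it is also bounded under the objective used in~\cite{FT}.
\end{remark}

\subsection{Two Facilities in $\R^d$}

In higher dimensions we sweep along every coordinate axis. A dictator provides the alternative facility that determines the reaches.

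\begin{theorem}\label{thm:two}
For $\mathcal I=\R^d$ and $\mathcal O=\R^{d+1}$, there is a deterministic strategyproof two-facility mechanism with approximation ratio at most $(4+2\sqrt2)\sqrt d$.
\end{theorem}

\begin{definition}[Anchored Sweep Mechanism]
Translate the profile so that $x_1=0$. Let $X=\{x_2,\dots,x_n\}$ and $U=\{\pm e_1,\dots,\pm e_d\}$. Define
\[
B_u=\bigcup_{x\in X}\bigl[\ip ux,\ \ip ux+\sqrt2\,\|x\|\bigr]\quad(u\in U),
\qquad f(X,z)=\frac12\sum_{u\in U}\Phi(B_u,\ip uz).
\]
Open a facility at the origin. For each $x\in X$ with $f(X,x)<\|x\|^2$, also open
\[
q_x(z)=\frac12\sum_{u\in U}P_{B_u,\ip ux}(\ip uz).
\]
\end{definition}

By~\eqref{eq:mix}, the two terms for $u=\pm e_a$ contribute a function of the form $(z_a-y_a)^2+h_a^2$. Summing over the coordinates shows that $q_x$ is a facility.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
\textbf{Number of Facilities.}
Let $w,w'\in X$ satisfy $f(X,w)<\|w\|^2$ and $f(X,w')<\|w'\|^2$. Put $a=\sqrt2\|w\|$ and $b=\sqrt2\|w'\|$. Fix an axis, and orient its unit vector $u$ so that $g=\ip u{w'-w}\ge0$. By Lemma~\ref{lem:phi}(c),
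\begin{align*}
\min\{g,b\}^2&\le\Phi(B_{-u},\ip{-u}{w})\le2f(X,w)<a^2,\\
\min\{g,a\}^2&\le\Phi(B_u,\ip u{w'})\le2f(X,w')<b^2.
\end{align*}
So~\eqref{eq:overlap} holds, and as before $g\le\min\{a,b\}$. The projections of $w$ and $w'$ thus share a component of $B_u$ and a component of $B_{-u}$. This holds for every axis, so $q_w=q_{w'}$.

\textbf{Strategyproofness.}
Agent~1 has cost zero. For the other agents, fix $x_1$ and let $V(X,z)=\min\{\|z\|^2,f(X,z)\}$. Adding a report only enlarges each $B_u$, and a report at $z$ blocks nothing strictly to the left of $\ip uz$. Hence Lemma~\ref{lem:phi}(a) gives (V1) and (V2). The remaining hypotheses of Lemma~\ref{lem:certificate} follow from Lemma~\ref{lem:phi}(d).

\textbf{Approximation Ratio.}
Split the agents into two groups of diameter at most $s=2\,\opt(\vec x)$. Every agent in the group of Agent~1 is within distance $s$ of the origin. Let $x$ be a report of the other group, and let $u\in U$. The group of Agent~1 blocks a length of at most $(1+\sqrt2)s$ in $B_u$. The other group blocks a length of at most $s$ to the left of $\ip ux$. By Lemma~\ref{lem:phi}(b), we obtain $V(X,x)\le f(X,x)\le d(2+\sqrt2)^2s^2$.
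\end{proof}

\subsection{Results for Few Agents}

The impossibility in~\cite{FT} needs only $k+1$ agents. For this case we remove the dependence on $k$ and $d$ by giving all agents the same cost, an idea used for randomized mechanisms in~\cite{FTconcave}.

\begin{theorem}\label{thm:few}
For $n=k+1$, $\mathcal I=\R^d$ and $\mathcal O=\R^{d+1}$, there is a deterministic, anonymous, strategyproof $\sqrt2$-approximate $k$-facility mechanism.
\end{theorem}

\begin{proof}
Choose two agents $a,b$ whose reports are closest, breaking ties lexicographically by location, and let $g=\|x_a-x_b\|$. Open the facility $\frac12\|z-x_a\|^2+\frac12\|z-x_b\|^2$. For every other agent $c$, open $\|z-x_c\|^2+g^2/2$. Every squared cost is at most $g^2/2$. Some two agents share a facility in any solution, so $\opt(\vec x)\ge g/2$ and the ratio is at most $\sqrt2$.

Suppose agent $i$ misreports. A facility built from the report of an agent $c\ne i$ has squared distance at least $\frac12\|x_i-x_c\|^2\ge g^2/2$ from $x_i$. The only other possibility is a facility above the false report. It is opened only if the new closest pair avoids $i$, and then its squared height is at least $g^2/2$.
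\end{proof}

\section{A Single Facility}

\subsection{Lower Bound in $\R^d$}

For $k=1$, the mechanism of~\cite{GKSS} has ratio $\sqrt{d+1}$, and a dictatorship has ratio $2$. We show that the better of the two is asymptotically optimal.

\begin{theorem}\label{thm:lower}
Let $d\ge1$ and $\alpha<\min\{\sqrt{d+1},2\}$. If $n$ is sufficiently large, then no deterministic strategyproof single-facility mechanism with $\mathcal I=\R^d$ and $\mathcal O=\R^{d+1}$ is $\alpha$-approximate.
\end{theorem}

We write the facility chosen on the profile $\vec x$ as
\[
q_{\vec x}(z)=\|z\|^2-2\ip{y(\vec x)}{z}+p(\vec x),\qquad p(\vec x)\ge\|y(\vec x)\|^2.
\]
Thus $p(\vec x)$ is the squared cost of an agent at the origin. Strategyproofness says that for all $\vec x$ and $\vec x'=(x_i',\vec x_{-i})$,
\begin{equation}\label{eq:sp}
2\ip{y(\vec x')-y(\vec x)}{x_i}\le p(\vec x')-p(\vec x)\le2\ip{y(\vec x')-y(\vec x)}{x_i'}.
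\end{equation}
In particular,
\begin{equation}\label{eq:mono}
\ip{y(\vec x')-y(\vec x)}{x_i'-x_i}\ge0.
\end{equation}

We call a mechanism \emph{regular} if it is anonymous, the maps $y$ and $p$ are locally Lipschitz, and $q_{\tau\vec x}(\tau z)=c^2q_{\vec x}(z)$ for every similarity $\tau$ of $\R^d$ with scale factor $c$. The first lemma lets us assume regularity. Its proof is in the appendix.

\begin{lemma}\label{lem:regular}
If there is a strategyproof $\alpha$-approximate mechanism for $n$ agents, then there is one that is also regular.
\end{lemma}

Fix a regular strategyproof mechanism. Let $\partial_{ia}$ be the derivative with respect to the $a$-th coordinate $x_{ia}$ of $x_i$. Letting $x_i'\to x_i$ in~\eqref{eq:sp} gives
\begin{equation}\label{eq:foc}
\partial_{ia}p=2\sum_{c=1}^dx_{ic}\,\partial_{ia}y_c
\end{equation}
almost everywhere. Since $y$ and $p$ are locally Lipschitz, this also holds in the sense of distributions, and we take all further derivatives in that sense.

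For $\vec t\in\R^n$ and a unit vector $e$, define $p_1(\vec t)=p(t_1e,\dots,t_ne)$. By regularity, this does not depend on $e$. Let $t_{(1)}\le\dots\le t_{(n)}$ be the sorted entries of $\vec t$.

\begin{lemma}\label{lem:weights}
There are weights $w_1,\dots,w_n\ge0$ with sum $1$ such that $p_1(\vec t)=\sum_jw_jt_{(j)}^2$ for all $\vec t$.
\end{lemma}

\begin{proof}
Let $\eta(\vec t)=\ip{y(t_1e,\dots,t_ne)}{e}$. Applying~\eqref{eq:sp} to collinear profiles gives $\partial_ip_1=2t_i\,\partial_i\eta$. Comparing mixed derivatives, we obtain $(t_i-t_j)\,\partial_i\partial_j\eta=0$ for $i\ne j$. So $\partial_i\partial_j\eta=0$ on the open convex cone $t_1<\dots<t_n$. Translation invariance gives $\sum_j\partial_j\eta=1$, and differentiating this shows that also $\partial_i^2\eta=0$ on the cone.

Hence each $\partial_j\eta$ equals a constant $w_j$ on the cone. These constants sum to $1$ and are nonnegative by~\eqref{eq:mono}. It follows that $p_1(\vec t)-\sum_jw_jt_j^2$ is constant on the cone, and by scale invariance it is zero. Continuity and anonymity extend the formula to all $\vec t$.
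\end{proof}

The next lemma, also proved in the appendix, shows that the collinear profiles determine all costs. Its factor $d$ is the source of the dependence on the dimension.

\begin{lemma}\label{lem:projection}
Let $\theta$ be a uniformly random unit vector in $\R^d$. For every profile $\vec x$,
\[
p(\vec x)=d\cdot\E\bigl[p_1(\ip\theta{x_1},\dots,\ip\theta{x_n})\bigr].
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $\varepsilon\in(0,1/(2d))$, an integer $T\ge1$ and a unit vector $e$. Let $S$ be a finite set of unit vectors containing $\pm e$ such that every unit vector is within distance $\varepsilon$ of $S$. Let $N$ be the number of elements of $S$, and let $n\ge N^T$. Suppose that a strategyproof $\alpha$-approximate mechanism exists. By Lemma~\ref{lem:regular}, we may take it to be regular, with weights $w_j$ as in Lemma~\ref{lem:weights}.

Call $\min\{j,n+1-j\}$ the \emph{depth} of the rank $j$. The intervals $(N^l,N^{l+1}]$ for $0\le l<T$ are disjoint. So for some $M=N^l$ with $0\le l<T$, the ranks with depth in $(M,MN]$ have total weight at most $1/T$. Let $\vec x$ place $M$ agents at each point of $e+S$ and the remaining $n-MN$ agents at $2e$. Then $\opt(\vec x)=1$, and some agent is at the origin. Hence $\alpha^2\ge p(\vec x)$.

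Put $t_i=\ip\theta{x_i}$ and $c=\ip\theta e$, so that $\E[c]=0$ and $\E[c^2]=1/d$. Lemmas~\ref{lem:weights} and~\ref{lem:projection} give
\[
p(\vec x)=\sum_jw_j\cdot d\,\E\bigl[t_{(j)}^2\bigr].
\]
We bound the terms according to their depth.
\begin{itemize}
\item \textbf{Depth at most $M$:} All $t_i$ lie in $[c-1,c+1]\subseteq[-2,2]$, and at least $M$ of them are within $\varepsilon$ of each endpoint. So $t_{(j)}$ is within $\varepsilon$ of $c-1$ if $j\le M$, and within $\varepsilon$ of $c+1$ if $j>n-M$. In both cases, $d\,\E[t_{(j)}^2]\ge d\,\E[(c\pm1)^2]-4d\varepsilon=d+1-4d\varepsilon$.
\item \textbf{Depth greater than $MN$:} At most $MN$ of the $t_i$ differ from $2c$. So $t_{(j)}=2c$ and $d\,\E[t_{(j)}^2]=4$.
\end{itemize}
The remaining terms are nonnegative. Therefore
\[
\alpha^2\ge\Bigl(1-\frac1T\Bigr)\bigl(\min\{d+1,4\}-4d\varepsilon\bigr),
\]
which is a contradiction for small $\varepsilon$ and large $T$.
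\end{proof}

\subsection{Circle Setting}\label{sec:circle}

Finally, let $\mathcal I=S^1$ be the unit circle and $\mathcal O=\R^2$.

\begin{theorem}\label{thm:circle}
For every $n\ge2$, there is a deterministic, anonymous, unanimous and strategyproof single-facility mechanism with approximation ratio $\sqrt2$. No deterministic strategyproof mechanism has a smaller ratio.
\end{theorem}

The function $r(1-\ln r)$, extended by $0$ at $r=0$, increases continuously from $0$ to $1$ on $[0,1]$. For $\beta\in[0,\pi/2]$, we may therefore define $r(\beta)\in[0,1]$ by
\begin{equation}\label{eq:radius}
r(\beta)\bigl(1-\ln r(\beta)\bigr)=\cos\beta.
\end{equation}
This function is continuous, with $r(0)=1$ and $r(\pi/2)=0$.

\begin{definition}[Radial Mechanism]
If the reports lie in an open semicircle, let $2\beta<\pi$ be the length of the shortest arc containing them. Output the midpoint of this arc, scaled by $r(\beta)$. Otherwise, output the center of the circle.
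\end{definition}

For an arc with angles $[a,b]$, where $0\le b-a\le\pi$, and an agent at angle $\phi$, write $\beta=(b-a)/2$ and $\psi=\phi-(a+b)/2$. The squared cost of the agent is
\[
D=1+r(\beta)^2-2r(\beta)\cos\psi.
\]
For $b-a=\pi$, this is the squared distance to the center.

\begin{lemma}\label{lem:arc}
Let $0<b-a<\pi$. Then $\partial D/\partial b\ge0$ if $\phi\in[a,b]$, and $\partial D/\partial b\le0$ if $\phi\in[b,a+\pi]$. The mirror statement holds for moving $a$ outwards.
\end{lemma}

\begin{proof}
Equation~\eqref{eq:radius} gives $r-\cos\beta=r\ln r$ and $r'=\sin\beta/\ln r<0$. Thus $r'(r-\cos\beta)=r\sin\beta$, and
\[
\frac{\partial D}{\partial b}=r'(r-\cos\psi)-r\sin\psi
=r(\sin\beta-\sin\psi)+|r'|(\cos\psi-\cos\beta).
\]
If $\phi\in[a,b]$, then $|\psi|\le\beta$ and both terms are nonnegative. If $\phi\in[b,a+\pi]$, then $\beta\le\psi\le\pi-\beta$ and both terms are nonpositive.
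\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
The Radial Mechanism is anonymous and unanimous by definition.

\textbf{Strategyproofness.}
Fix an agent at the point $z$ with angle $\phi$. Let $D(X)$ be its squared cost when the set of reports is $X$.

First, $D(X)\le D(X')$ whenever $z\in X\subseteq X'$. If $X$ lies in no open semicircle, both outputs are the center. Otherwise, expand the arc of $X$ one end at a time, either to the arc of $X'$ or, if $X'$ lies in no open semicircle, to an arc of length $\pi$. By Lemma~\ref{lem:arc}, the cost does not decrease.

Second, $D(X\cup\{z\})\le D(X)$ for every nonempty $X$. Adding $z$ changes nothing unless $X$ spans an arc $[a,b]$ of length less than $\pi$ that misses $z$. If $\phi\in(b,a+\pi)$, move $b$ to $\phi$ and apply Lemma~\ref{lem:arc}. The case $\phi\in(b-\pi,a)$ is symmetric. In the remaining case $\phi\in[a+\pi,b+\pi]$, we have $\cos\psi\le0$ and hence $D(X)\ge1=D(X\cup\{z\})$.

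If $Y$ is the set of the other reports and $z'$ is a false report, these two facts give
\[
D(Y\cup\{z\})\le D(Y\cup\{z,z'\})\le D(Y\cup\{z'\}).
\]

\textbf{Approximation Ratio.}
The output is optimal if all reports coincide or if they lie in no open semicircle. Otherwise, $\opt(\vec x)=\sin\beta$, and the largest squared cost is $\sin^2\beta+(\cos\beta-r)^2$, attained at the ends of the arc. Writing $r=e^{-t}$ with $t>0$, we have $\cos\beta=e^{-t}(1+t)$. Since $e^{2t}\ge1+2t+2t^2$,
\[
(\cos\beta-r)^2=e^{-2t}t^2\le e^{-2t}\bigl(e^{2t}-(1+t)^2\bigr)=\sin^2\beta.
\]
So the ratio is at most $\sqrt2$.

\textbf{Lower Bound.}
Take a strategyproof $\alpha$-approximate mechanism. For each positive integer $R$, scale and translate it to a mechanism $\mech_R$ on the circle
\[
\gamma_R(t)=\bigl(R\sin(t/R),\,R-R\cos(t/R)\bigr).
\]
As $R\to\infty$, we have $\gamma_R(t)\to(t,0)$. For each $\vec t\in\R^n$, the outputs $\mech_R(\gamma_R(t_1),\dots,\gamma_R(t_n))$ are bounded, so they converge along a fixed nonprincipal ultrafilter. The strategyproofness and approximation inequalities pass to the limit. We obtain a deterministic strategyproof $\alpha$-approximate mechanism for $\mathcal I=\R$ and $\mathcal O=\R^2$. Gomes et al.~\cite{GKSS} proved that every such mechanism with $n\ge2$ has $\alpha\ge\sqrt2$.
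\end{proof}

\begin{remark}
The Radial Mechanism is not the restriction of a coordinate-wise generalized median in the plane. Each output coordinate of such a rule equals the coordinate of a report or one of finitely many constants. If we rotate a profile with two distinct locations and $0<\beta<\pi/2$, our output has this property for only finitely many angles. This answers the question of~\cite{GKSS} mentioned in the introduction.
\end{remark}

\section{Conclusion and Future Directions}

One extra dimension makes deterministic strategyproof approximation possible for any number of facilities on the line, and for two facilities in every dimension. For a single facility and large populations, it helps precisely when the agents occupy at most two dimensions.

Our bounds for multiple facilities are not known to be tight. The guarantee of the Sweep Mechanism grows quickly with $k$, and we do not know whether any growth is necessary. For general $n$, the existence of a mechanism with bounded ratio remains open when $k\ge3$ and $d\ge2$. It is also open whether an exactly strategyproof augmented mechanism can approximate the sum of the costs within a factor independent of $n$, even for two facilities on the line.

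\newpage
\section{Appendix}

We use the Markov--Kakutani theorem (see~\cite[Chapter~V]{Conway}): a commuting family of continuous affine maps from a nonempty compact convex subset of a Hausdorff locally convex space to itself has a common fixed point.

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
\textbf{Translations and Scalings.}
Let $\mathcal C$ be the set of all maps $\vec x\mapsto(y(\vec x),p(\vec x))$ that satisfy~\eqref{eq:sp}, $p(\vec x)\ge\|y(\vec x)\|^2$ and $q_{\vec x}(x_i)\le\alpha^2\opt(\vec x)^2$ for all profiles and agents. We give $\mathcal C$ the topology of pointwise convergence. Each constraint is closed and convex, and the last two bound $(y(\vec x),p(\vec x))$ for each $\vec x$. So $\mathcal C$ is convex and, by Tychonoff's theorem, compact. It is nonempty by assumption.

A similarity $\tau$ with scale factor $c$ defines a continuous affine map $A_\tau:\mathcal C\to\mathcal C$ by
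\[
(A_\tau q)_{\vec x}(z)=c^{-2}q_{\tau\vec x}(\tau z).
\]
The maps given by translations commute, so their common fixed points form a nonempty compact convex set $\mathcal C'$. Conjugating a translation by a similarity gives a translation, so every $A_\tau$ maps $\mathcal C'$ to itself. The scalings about the origin also commute with each other. A second application of the theorem gives a mechanism in $\mathcal C'$ that is scale invariant as well.

\textbf{Lipschitz Continuity.}
Consider any mechanism in $\mathcal C'$. Let $\vec x'$ arise from $\vec x$ by moving agent $i$ by a vector $v$, and let $\delta=y(\vec x')-y(\vec x)$. Now move the other agents by $v$ too, one at a time. By~\eqref{eq:mono}, none of the $n$ moves decreases $\ip yv$. By translation invariance, together they increase it by $\|v\|^2$. Hence $\ip\delta v\le\|v\|^2$.

Fix $\vec x_{-i}$ and put $u(x_i)=2\ip{y(\vec x)}{x_i}-p(\vec x)$. Then~\eqref{eq:sp} gives, for all $x_i$ and $v$,
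\begin{equation}\label{eq:smooth}
0\le u(x_i+v)-u(x_i)-2\ip{y(\vec x)}{v}\le2\ip\delta v\le2\|v\|^2.
\end{equation}
Let $w$ be a vector of length $\|v\|$ with $\ip\delta w=\|\delta\|\|v\|$. Applying the left inequality at $x_i+v$ and at $x_i$, we obtain
\[
u(x_i+v+w)\ge u(x_i)+2\ip{y(\vec x)}{v+w}+2\ip\delta w.
\]
The upper bound in~\eqref{eq:smooth}, applied to $v+w$, now yields $\|\delta\|\|v\|\le\|v+w\|^2\le4\|v\|^2$. So $y$ is $4$-Lipschitz in each report, and hence Lipschitz. By~\eqref{eq:sp}, $p$ is locally Lipschitz.

\textbf{Orthogonal Maps and Permutations.}
Take the translation and scale invariant mechanism found above. It is continuous, so we can average its images under the maps $A_\tau$ over the Haar measure of the orthogonal group. We also average over all permutations of the agents. Every mechanism in this average lies in $\mathcal C'$ and is scale invariant, so the same holds for the average. The average is also anonymous and orthogonally invariant, and it is locally Lipschitz by the previous step. It is therefore regular.
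\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:projection}]
\textbf{John's Equations.}
By~\eqref{eq:foc}, we have $\partial_{ia}(2\ip y{x_i}-p)=2y_a$. Hence $\partial_{ia}y_c=\partial_{ic}y_a$ for all $i,a,c$. For $i\ne j$, the expression $\partial_{ia}\partial_{jb}y_c$ is thus unchanged when we swap $a$ with $c$, or $b$ with $c$. It is then also unchanged when we swap $a$ with $b$. Differentiating~\eqref{eq:foc} gives $\partial_{ia}\partial_{jb}p=2\sum_cx_{ic}\,\partial_{ia}\partial_{jb}y_c$, and so
\begin{equation}\label{eq:john}
\partial_{ia}\partial_{jb}\,p=\partial_{ib}\partial_{ja}\,p.
\end{equation}
For $i=j$, this equation holds trivially.

\textbf{A Mean Value Identity.}
Let $\theta$ and $\omega$ be uniformly random unit vectors and let $Q$ be a Haar-random orthogonal matrix, all independent. Let $\omega_1$ be the first coordinate of $\omega$. We claim that $F=p$ satisfies
\begin{equation}\label{eq:mean}
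\E\bigl[F(\omega_1Qx_1,\dots,\omega_1Qx_n)\bigr]
=\E\bigl[F(\ip\theta{x_1}\omega,\dots,\ip\theta{x_n}\omega)\bigr].
\end{equation}

First let $F(\vec x)=\ip v{\sum_is_ix_i}^m$, where $v\in\R^d$, $s\in\R^n$ and $m\ge0$ is an integer. Then both sides of~\eqref{eq:mean} equal $\E[\omega_1^m]^2\,\|v\|^m\,\|\sum_is_ix_i\|^m$.

Next let $F$ be a homogeneous polynomial of degree $m$ that satisfies~\eqref{eq:john}. The array of constants $\partial_{i_1a_1}\cdots\partial_{i_ma_m}F$ is invariant under permuting the pairs $(i_l,a_l)$. By~\eqref{eq:john}, it is invariant under permuting the $a_l$ alone, and hence also under permuting the $i_l$ alone. It thus lies in $\mathrm{Sym}^m(\R^n)\otimes\mathrm{Sym}^m(\R^d)$. By polarization, this space is spanned by the tensors $s^{\otimes m}\otimes v^{\otimes m}$. So $F$ is a linear combination of polynomials of the first kind, and it satisfies~\eqref{eq:mean}.

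Finally, $p$ is continuous and homogeneous of degree $2$, so it grows at most quadratically. Its convolution $p^\sigma$ with a centered Gaussian of covariance $\sigma^2I$ therefore extends to an entire function, and it satisfies~\eqref{eq:john}. These equations have constant coefficients and contain only derivatives of order two, so each homogeneous part of the Taylor series of $p^\sigma$ satisfies them too. The series converges uniformly on compact sets, and the arguments in~\eqref{eq:mean} are bounded. Hence $p^\sigma$ satisfies~\eqref{eq:mean}. As $\sigma\to0$, we have $p^\sigma\to p$ uniformly on compact sets, which proves the claim.

By regularity, the left side of~\eqref{eq:mean} for $F=p$ equals $\E[\omega_1^2]\,p(\vec x)=p(\vec x)/d$. The right side equals $\E[p_1(\ip\theta{x_1},\dots,\ip\theta{x_n})]$, and the lemma follows.
\end{proof}

\end{document}
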